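\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open question}

\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\square$\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Log}{\operatorname{Log}}

\title{Compact packings of the plane\\with $n$ sizes of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disc packing is compact if its contact graph triangulates the plane.
Up to scaling, $9$ sets of two radii and $164$ sets of three radii occur in compact packings.
For $n$ radii, the list is known to be finite by a non-constructive argument.
We prove that the radii in each item of this list generate a number field of degree at most $\exp(O(n^9\log n))$, and that an exponential degree does occur.
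We deduce that the list has at most $\exp(C^n n!^2)$ items, of which at most $H^{n^{O(1)}}$ have logarithmic height at most $H\geq 2$.
\end{abstract}

\section{Introduction}

Consider discs with disjoint interiors, and join the centers of any two tangent discs by a segment.
The packing is {\em compact} if the resulting {\em contact graph} triangulates the plane, a notion due to Fejes T\'oth \cite{FT64}.
Let $\Pi_n$ be the set of tuples $0<r_1<\cdots<r_n=1$ such that some compact packing has exactly these radii.
No periodicity is assumed.

Kennedy proved that $|\Pi_2|=9$ \cite{Ken06}.
Messerschmidt showed that $\Pi_3$ is finite \cite{Mes20}, and Fernique, Hashemi and Sizova proved that it consists of exactly $164$ tuples of algebraic numbers \cite{FHS21}.
Messerschmidt then proved that $\Pi_n$ is finite for every $n$ \cite{Mes21} (see \cite{KM23} for higher dimensions).
As he points out, his proof gives no quantitative bound.

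We bound both the length of the list and the algebraic complexity of its items, for every $n$.
The {\em height} of a tuple is the largest absolute logarithmic Weil height of its entries.

\begin{theorem}
\label{th:main}
There is a constant $C$ such that, for every $n\geq 2$:
\begin{enumerate}
\item the entries of each tuple of $\Pi_n$ generate a number field of degree at most $\exp(Cn^9\log n)$;
\item $\Pi_n$ has at most $\exp(C^n n!^2)$ elements, and each has $r_1\geq\exp(-C^n n!^2)$;
\item for every $H\geq 2$, at most $\exp(Cn^{14}\log n)\,H^{Cn^5}$ elements of $\Pi_n$ have height at most $H$.
\end{enumerate}
\end{theorem}

The first statement is the main one, and we use it to prove the other two.
It is optimal up to the power of $n$: Appendix~\ref{sec:examples} gives tuples of degree at least $2^{\lfloor n/2\rfloor-1}$.
It does not follow from a direct use of B\'ezout's theorem.
Indeed, a disc with many neighbors gives an equation of large degree.
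Degree $416$ already appears among the candidate equations for $n=3$ \cite{FHS21}, and our general bound on the number of neighbors is doubly exponential in $n$.
The degree of the radii is nevertheless singly exponential.

Algebraic properties of circle packings were studied in \cite{LMS13,BDEG14}, but for finitely many circles.
Here only the number of sizes is bounded, and even a periodic packing may have arbitrarily many discs in its fundamental domain.

The statement we would most like to have is the following one, which we do not prove.

\begin{open}
Is $|\Pi_n|$ at most $\exp(n^{O(1)})$?
\end{open}

By the third statement, this bound holds for the tuples of height at most $\exp(n^{O(1)})$, that is, those whose minimal polynomials can be written with singly exponentially many digits.
It would thus suffice to show that there are no other tuples.

Section~\ref{sec:notations} fixes notations and Section~\ref{sec:strategy} outlines the proof, which uses no computer.
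Sections~\ref{sec:paths} to \ref{sec:degree} prove the first statement of Theorem~\ref{th:main}, Section~\ref{sec:heights} the third and Section~\ref{sec:gaps} the second.
The examples are in Appendix~\ref{sec:examples}.

\section{Notations}
\label{sec:notations}

We fix a compact packing of the plane $\C$ with radii $r_1<\cdots<r_n=1$, where $n\geq 2$.
A disc of radius $r_i$ has {\em size} $i$.
Neighbors, edges, faces and paths refer to the contact graph.
A path never repeats a disc, and its length is its number of edges.
Each edge is covered by the two discs it joins.
All constants implied by $O(\cdot)$ are absolute.

Consider a face whose discs have sizes $i$, $j$ and $k$.
Its corner at the first disc has {\em type} $\tau=(i;\{j,k\})$.
There are $m=n^2(n+1)/2\leq n^3$ possible types.
The angle $\theta_\tau\in(0,\pi)$ of such a corner is given by
\begin{equation}
\label{eq:angle}
\sin^2\frac{\theta_\tau}{2}=\frac{r_j}{r_i+r_j}\cdot\frac{r_k}{r_i+r_k}.
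\end{equation}
It is an analytic function of $\log(r_j/r_i)$ and $\log(r_k/r_i)$ whose two partial derivatives are positive.
The number $z_\tau:=e^{\mathrm{i}\theta_\tau}$ is a simple root of
\begin{equation}
\label{eq:z}
(r_i+r_j)(r_i+r_k)(z_\tau-1)^2+4r_jr_kz_\tau=0.
\end{equation}
The quotient of unit vectors along two edges of a face is $\pm z_\tau^{\pm1}$, where $\tau$ is the type of the corner between these edges.
Passing from face to face, we see that the quotient of unit vectors along any two edges is, up to sign, a product of factors $z_\tau^{\pm1}$.

As in \cite{FHS21}, the neighbors of a disc form its {\em corona}.
The {\em angle vector} $c\in\mathbb{N}^m$ of the disc counts the corners of each type at its center.
It satisfies
\begin{equation}
\label{eq:corona}
\sum_\tau c_\tau\theta_\tau=2\pi,
\qquad\textrm{hence}\qquad
z^c:=\prod_\tau z_\tau^{c_\tau}=1.
\end{equation}
By (\ref{eq:angle}), every angle at a disc of size $i$ is at least $r_1/r_i$.
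Such a disc thus has at most $7r_i/r_1$ neighbors.

Last, $p\in\C^{n-1+m}$ denotes the point whose coordinates are $r_1,\ldots,r_{n-1}$ and all the $z_\tau$, and $\Q(p)$ denotes the field they generate.

\section{Overall strategy}
\label{sec:strategy}

\paragraph{Paths (Section~\ref{sec:paths}).}
The edge vectors belong to a multiplicative group of rank $O(n^3)$.
A path between two given discs thus solves a linear equation in this group.
A theorem on such equations bounds the number of ways to start a short path, whatever the radii are.

\paragraph{Planarity (Section~\ref{sec:peaks}).}
Give each size an arbitrary level.
The bound on paths and Euler's formula yield a disc of locally extremal level which has few neighbors at another level.

\paragraph{Degree (Section~\ref{sec:degree}).}
We impose the corona equations one at a time.
As long as the radii can still vary, their rates of variation define levels, hence a disc as above.
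Its corona may be very long, but only a few of its angles vary.
Its equation therefore counts as one of small degree.

\paragraph{Counting (Sections~\ref{sec:heights} and \ref{sec:gaps}).}
A group of small rank in a field of small degree has few elements of small height.
A long corona, or a large ratio between consecutive radii, would produce too many of them.
This bounds the coronas, and the coronas determine the radii.

\section{Short paths}
\label{sec:paths}

A solution of $x_1+\cdots+x_j=w$ is {\em non-degenerate} if no non-empty subsum of the left-hand side vanishes.
We use the following theorem of Amoroso and Viada \cite{AV09}, which sharpens \cite{ESS02}: if $w\neq0$, a subgroup of $(\C^*)^j$ of rank $\rho$ contains at most $(8j)^{4j^4(j+\rho+1)}$ non-degenerate solutions.

\begin{lemma}
\label{lem:paths}
There is an integer $L=\exp(O(n^8\log n))$, depending only on $n$, with the following property.
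For any two distinct discs $A$ and $B$, at most $L$ neighbors of $A$ occur as the second disc of a path of length at most $2n$ from $A$ to $B$.
\end{lemma}

\begin{proof}
All the edge vectors belong to the subgroup $\Gamma$ of $\C^*$ generated by $-1$, a unit vector along one edge, the lengths $r_i+r_j$ and the $z_\tau$.
Its rank is at most $2n^3$.

Let $a$ be the radius of $A$, and call {\em tiny} the discs of radius less than $a/(4n)$.
Stop the path at the first disc $E$ after $A$ which is $B$ or is not tiny.
If $E\neq B$, then $E$ has a point within distance $2a$ of the center of $A$.
It thus contains a disc of radius $a/(4n)$ which lies within distance $3a$ of this center.
Comparing areas leaves at most $144n^2+1$ possibilities for $E$.

Fix $E$, and let $w$ be the vector from the center of $A$ to that of $E$.
The edge vectors of the stopped path satisfy
$$
e_1+\cdots+e_k=w,\qquad |e_1|>a,\qquad |w|>a,\qquad \sum_{1<i<k}|e_i|<a,
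$$
where the last inequality holds because the middle edges join tiny discs.
A vanishing subsum which contains $e_1$ must therefore contain $e_k$.
The terms outside it are then middle edges with sum $w$, which is impossible.
Hence $e_1$ belongs to no vanishing subsum.

Remove a maximal vanishing subsum, if there is one.
We are left with a non-degenerate solution of $x_1+\cdots+x_j=w$ in $\Gamma^j$, with $j\leq 2n$ and $x_1=e_1$.
We can thus take
$$
L:=(144n^2+1)\sum_{j=1}^{2n}(8j)^{4j^4(j+2jn^3+1)}.
$$
\end{proof}

\section{Peaks and pits}
\label{sec:peaks}

Let $x_1,\ldots,x_n$ be real numbers, not all equal.
A disc of size $i$ is said to have {\em level} $x_i$.
A {\em peak} is a disc with a lower neighbor and no higher one.
A {\em pit} is a disc with a higher neighbor and no lower one.
Both exist, because the contact graph is connected and every size occurs.

\begin{lemma}
\label{lem:peaks}
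Some peak or pit has at most $5L$ neighbors at a level different from its own.
\end{lemma}

\begin{proof}
Assume the contrary.
From each disc which has a lower neighbor, draw an arrow to one such neighbor.
If we start from a disc which has a higher neighbor, the arrows lead to a pit.
Define the {\em basin} of a pit as the set of discs which have a higher neighbor and lead to this pit, the pit itself included.
The basins are connected, pairwise disjoint, and contain no peak.

Let $A$ be a peak.
Each lower neighbor of $A$ lies in the basin of some pit $B$.
It is then the second disc of a path from $A$ to $B$ along which the level strictly decreases.
This path has length less than $n$.
By Lemma~\ref{lem:paths}, each basin contains at most $L$ neighbors of $A$.
Hence $A$ touches at least $6$ basins.
Their pits are centered within distance $2n$ of the center of $A$.

Let $P(R)$ and $Q(R)$ be the numbers of peaks and pits centered within distance $R$ of the origin.
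Take the peaks counted by $P(R)$, contract to a vertex each basin they touch, and keep one edge for each pair formed by a peak and a basin it touches.
This gives a simple planar bipartite graph with at least $6P(R)$ edges and at most $P(R)+Q(R+2n)$ vertices.
By Euler's formula, such a graph has at most twice as many edges as vertices.
Therefore
$$
Q(R+2n)\geq 2P(R).
$$
Reversing the levels gives $P(R+2n)\geq 2Q(R)$.
Thus $P+Q$ grows exponentially.
But the radii are bounded from below, so the number of centers within distance $R$ of the origin grows at most quadratically.
This is a contradiction.
\end{proof}

\section{Degree of the radii}
\label{sec:degree}

In this section, we see $r_1,\ldots,r_{n-1}$ and the $z_\tau$ as complex variables, with $r_n=1$.
Let $V\subset\C^{n-1+m}$ be defined by the $m$ equations (\ref{eq:z}).
Since the roots are simple at $p$, near $p$ the set $V$ is the graph of the holomorphic map $r\mapsto(e^{\mathrm{i}\theta_\tau(r)})_\tau$.

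\begin{lemma}
\label{lem:cut}
Let $W\subset V$ be an irreducible algebraic variety of positive dimension which contains $p$.
The angle vector of some disc can be written $c=c'+c''$, with $c',c''\in\mathbb{N}^m$, in such a way that:
\begin{enumerate}
\item $z^c$ is not constant on $W$;
\item $z^{c'}$ has degree at most $10L$;
\item $z^{c''}$ is a non-zero constant on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that two sizes $i$ and $j$ are {\em tied} if $r_i/r_j$ is constant on $W$.
Since $V$ is a graph near $p$, some sizes are not tied.
Choose a point of $W$ with non-zero radii where each non-constant ratio $r_i/r_j$ differs from its value at $p$.
Join it to $p$ by an irreducible curve in $W$.
Parametrize a branch of this curve at $p$ by a small complex number $t$, with $t=0$ at $p$, and set
$$
u_i(t):=\log\frac{r_i(t)}{r_i(0)}.
$$
If $i$ and $j$ are tied, then $u_i=u_j$.
Otherwise
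$$
u_j(t)-u_i(t)=b_{ij}t^{k_{ij}}+\textrm{higher order terms},\qquad b_{ij}\neq0,\quad k_{ij}\geq1.
$$
After multiplying $t$ by a suitable number of modulus $1$, every $b_{ij}$ has a non-zero real part.
Define the levels by $x_i:=\operatorname{Re}u_i(t_0)$, for a small enough real $t_0>0$.
Two sizes then have the same level if and only if they are tied.
If they are not, $x_j-x_i$ has the sign of $\operatorname{Re}b_{ij}$.

Let $A$ be the peak or pit given by Lemma~\ref{lem:peaks}, with size $i$ and angle vector $c$.
Consider the sizes $j$ of its neighbors which are not tied to $i$, and let $k$ be the least of the corresponding $k_{ij}$.
Expand the sum of the angles at $A$ in powers of $t$.
The partial derivatives of the angles are positive at $p$.
The coefficient of $t^k$ is therefore a combination, with positive weights, of those $b_{ij}$ for which $k_{ij}=k$.
Their real parts all have the same sign, because $A$ is a peak or a pit.
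This coefficient is thus non-zero, and $z^c$ is not constant.

Let $c'$ count the corners at $A$ whose face contains a size not tied to $i$.
There are at most $2\cdot 5L$ of them.
For any other corner at $A$, equation (\ref{eq:z}) shows that on $W$ the function $z_\tau$ is a root of a fixed quadratic polynomial.
Since $W$ is irreducible, $z_\tau$ is constant on $W$, and its value at $p$ is not zero.
\end{proof}

The next proposition implies the first statement of Theorem~\ref{th:main}.

\begin{proposition}
\label{prop:degree}
The field $\Q(p)$ has degree at most
$$
D:=4^m(10L)^{n-1}=\exp(O(n^9\log n)).
$$
\end{proposition}

\begin{proof}
Let $W_0$ be the irreducible component of $V$ which contains $p$.
It has dimension $n-1$.
Given $W_k$ of positive dimension, take $c=c'+c''$ as in Lemma~\ref{lem:cut}.
Let $W_{k+1}$ be an irreducible component of $W_k\cap\{z^c=1\}$ which contains $p$.
The dimension drops by one at each step, so $W_{n-1}=\{p\}$.
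All these varieties are defined over $\overline{\Q}$.

Let $\Delta_k$ be the sum of the degrees of the distinct conjugates of $W_k$ under $\operatorname{Gal}(\overline{\Q}/\Q)$.
The conjugates of $W_0$ are components of $V$, so B\'ezout's inequality gives $\Delta_0\leq 4^m$.

The equation $z^c=1$ has rational coefficients.
Each conjugate of $W_{k+1}$ is thus a component of $W'\cap\{z^c=1\}$, for some conjugate $W'$ of $W_k$.
On $W'$, the monomial $z^{c''}$ is a non-zero constant $\beta$, as it is on $W_k$.
Hence
$$
W'\cap\{z^c=1\}=W'\cap\{z^{c'}=1/\beta\}.
$$
By B\'ezout's inequality, the degrees of the components of this set add up to at most $10L\deg W'$.
Thus $\Delta_{k+1}\leq 10L\Delta_k$, and $[\Q(p):\Q]=\Delta_{n-1}\leq D$.
\end{proof}

Since Euler's function satisfies $\varphi(q)\geq\sqrt{q/2}$, the field $\Q(p)$ contains at most $2D^2$ roots of unity.
This has a geometric consequence.
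If the packing has a rotational symmetry of order $q$, or a corona made of $q$ equal discs, then $e^{2\pi\mathrm{i}/q}\in\Q(p)$, so that $q\leq\exp(O(n^9\log n))$.

\section{Coronas and heights}
\label{sec:heights}

We first recall how coronas determine radii.
This is the maximum principle of \cite{Mes21}, which we need in a local form.

\begin{lemma}
\label{lem:unique}
Let $\mathcal{D}$ be a connected set of discs, $S$ the set of their sizes, and $o\in S$.
Assume that each disc of $\mathcal{D}$ whose size is not $o$ only has neighbors with sizes in $S$.
One can choose a disc of each size in $S\setminus\{o\}$ such that $(r_i/r_o)_{i\in S\setminus\{o\}}$ is the only positive solution of their angle equations (\ref{eq:corona}).
Moreover, the Jacobian matrix of these equations is invertible at this solution.
\end{lemma}

\begin{proof}
Fix a disc of size $o$ in $\mathcal{D}$.
Let $d(i)$ be the graph distance, within $\mathcal{D}$, from this disc to a nearest disc of size $i$, and choose such a nearest disc.
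If $i\neq o$, it has a neighbor of some size $j$ with $d(j)<d(i)$.

Let $r'$ be a positive solution, scaled so that $r'_o=r_o$.
Among the sizes which maximize $r'_i/r_i$, take $i$ with $d(i)$ minimal.
Suppose that $i\neq o$.
Then $r'_j/r'_i\leq r_j/r_i$ for every size $j$ in the corona of the chosen disc of size $i$, and at least one of these inequalities is strict.
Its angle sum for $r'$ is thus less than $2\pi$, a contradiction.
Hence $i=o$ and $r'\leq r$.
Minimizing instead gives $r'\geq r$.

In logarithmic coordinates, a vector $x$ in the kernel of the Jacobian matrix satisfies $x_o=0$ and $\sum_j w_{ij}(x_j-x_i)=0$ for $i\neq o$.
Here $j$ ranges over the sizes in the chosen corona, and $w_{ij}>0$.
The same argument shows that $x_o$ is both the maximum and the minimum of $x$, so $x=0$.
\end{proof}

Apply this to the whole packing, with $o=n$.
The tuple is determined by $n-1$ angle vectors, and at most $n^2$ types of corners can occur in each.
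Therefore:
\begin{equation}
\label{eq:count}
\begin{minipage}{0.85\textwidth}
at most $(N+1)^{n^3}$ tuples of $\Pi_n$ have a packing in which every disc has at most $N$ neighbors.
\end{minipage}
\end{equation}

Let $h$ denote the absolute logarithmic Weil height.
For $\gamma\in\Q(p)^*$, let $\Log\gamma$ be the vector $(\log|\gamma|_v)_v$, where $v$ ranges over the places of $\Q(p)$.
With the usual normalization, $h(\gamma)=\frac12\|\Log\gamma\|_1$.
Dobrowolski's theorem \cite{Dob79} gives an absolute constant $\varepsilon>0$ such that $h(\gamma)\geq\varepsilon/D^2$, unless $\gamma$ is a root of unity.
The counting argument below is classical in the study of multiplicative relations (see \cite{Mas88}).

\begin{lemma}
\label{lem:lattice}
Let $X\geq2$.
A subgroup of $\Q(p)^*$ with $\rho\geq1$ generators has at most $(DX)^{O(\rho)}$ elements of height at most $X$.
\end{lemma}

\begin{proof}
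The image of the subgroup under $\Log$ spans a real space of dimension at most $\rho$.
For the norm $\frac12\|\cdot\|_1$, the points of this image are at least $\varepsilon/D^2$ apart.
By comparing volumes, at most $(1+2XD^2/\varepsilon)^\rho$ of them have norm at most $X$.
Each has at most $2D^2$ preimages, since the kernel of $\Log$ consists of roots of unity.
\end{proof}

\begin{lemma}
\label{lem:corona}
Let $X\geq 2$.
Assume that $\rho$ types of corners occur at a disc, and that $h(z_\tau)\leq X$ for each of them.
Then this disc has at most $(DX)^{O(\rho)}$ neighbors.
\end{lemma}

\begin{proof}
Let $c$ be its angle vector and $N$ its number of neighbors.
For $0\leq t<1$, set
$$
\gamma_t:=\prod_\tau z_\tau^{\lfloor tc_\tau\rfloor}.
$$
The argument $\sum\lfloor tc_\tau\rfloor\theta_\tau$ of $\gamma_t$ lies in $[0,2\pi)$, and it increases whenever an exponent changes.
So $\gamma_t$ takes at least $\max c_\tau\geq N/\rho$ values.
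On the other hand, $\sum c_\tau\Log z_\tau=0$ by (\ref{eq:corona}), whence
$$
\Log\gamma_t=\sum_\tau(\lfloor tc_\tau\rfloor-tc_\tau)\Log z_\tau
\qquad\textrm{and}\qquad
h(\gamma_t)\leq\rho X.
$$
We conclude by Lemma~\ref{lem:lattice}, using $\rho\leq n^2\leq D$.
\end{proof}

Assume now that the tuple has height at most $H$, with $H\geq2$.
By (\ref{eq:z}), every $z_\tau$ has height $O(H)$.
By Lemma~\ref{lem:corona}, every disc has at most $(DH)^{O(n^2)}$ neighbors.
By (\ref{eq:count}), there are at most $(DH)^{O(n^5)}$ such tuples.
This proves the third statement of Theorem~\ref{th:main}.

\section{Consecutive sizes}
\label{sec:gaps}

For three sizes, a lower bound on $r_1/r_2$ is the starting point of the enumeration of medium coronas in \cite{FHS21}.
We here bound each ratio of consecutive radii in terms of the previous ones.
Set
$$
G_k:=D\prod_{i\leq k}\frac{7r_i}{r_1}.
$$

\begin{proposition}
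\label{prop:gap}
For $1\leq k<n$, one has $r_{k+1}/r_k\leq G_k^{O(k^2)}$.
\end{proposition}

Fix $k$ and write $G:=G_k$ and $M:=r_{k+1}/r_k$.
Call a disc {\em small} if its size is at most $k$, and {\em large} otherwise.
Until the proposition is proven, we rescale the packing so that $r_k=1$.
Small discs then have radius between $1/G$ and $1$, and have at most $G$ neighbors.
Large discs have radius at least $M$.

For a small disc $E$, let $\mathcal{D}_j(E)$ be the set of discs reached from $E$ by a path of length at most $j$ made of small discs.
We say that $E$ is {\em good} if at most one large disc touches the discs of $\mathcal{D}_k(E)$, and {\em bad} otherwise.

We use the arithmetic B\'ezout inequality in the following form, which is a special case of \cite{MS16}.
Consider $\nu$ integer polynomials in $\nu$ variables, with degrees at most $d_1,\ldots,d_\nu\geq 1$.
Assume that, in each of them, the absolute values of the coefficients add up to at most $e^\eta$.
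Then the coordinates of any isolated common zero in $(\C^*)^\nu$ have height at most $\nu\eta\, d_1\cdots d_\nu$.

\begin{lemma}
\label{lem:good}
If a face has a good disc as a vertex, then $h(z_\tau)\leq G^{O(1)}$ for each of its corners.
\end{lemma}

\begin{proof}
Let $E$ be this good disc.
Since there are $k$ small sizes, there is $j<k$ such that the same sizes occur in $\mathcal{D}_j(E)$ and $\mathcal{D}_{j+1}(E)$.
If a large disc touches $\mathcal{D}_j(E)$, let $\mathcal{D}$ consist of $\mathcal{D}_j(E)$ and this disc, and let $o$ be its size.
Otherwise, let $\mathcal{D}:=\mathcal{D}_j(E)$ and let $o$ be the size of $E$.
Lemma~\ref{lem:unique} applies to $\mathcal{D}$, and the set $S$ contains the sizes of $E$ and of all its neighbors.

Take as unknowns the ratios $r_i/r_o$ for $i\in S\setminus\{o\}$, and the $z_\tau$ whose three sizes are in $S$.
There are at most $2n^3$ of them.
Take as equations the corresponding equations (\ref{eq:z}), and the equations $z^c=1$ of the discs chosen in Lemma~\ref{lem:unique}.
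The former have degree at most $4$.
The latter have degrees at most $7r_i/r_1$, for distinct sizes $i\leq k$.
The product of all the degrees is thus at most $G$, and we can take $e^\eta=20$.
The solution given by the packing is isolated, because the roots of (\ref{eq:z}) are simple and the Jacobian matrix in Lemma~\ref{lem:unique} is invertible.
The arithmetic B\'ezout inequality gives the claim.
\end{proof}

The next two lemmas together prove Proposition~\ref{prop:gap}.

\begin{lemma}
\label{lem:allgood}
If every small disc is good, then $M\leq G^{O(k^2)}$.
\end{lemma}

\begin{proof}
Some large disc $A$ has a small neighbor.
If $A$ also had a large neighbor, its corona would contain a small disc next to a large one, and this small disc would be bad.
So all the neighbors of $A$ are small, and at most $k^2$ types of corners occur at $A$.
By Lemmas~\ref{lem:corona} and \ref{lem:good}, $A$ has at most $G^{O(k^2)}$ neighbors.
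It has at least $2M$ neighbors, since each of its angles is at most $2\arcsin(1/M)\leq\pi/M$.
\end{proof}

\begin{lemma}
\label{lem:bad}
If some small disc is bad, then $M\leq G^{O(k^2)}$.
\end{lemma}

\begin{proof}
We may assume that $M\geq10^4n$.
There are two large discs $A$ and $B$, with radii $a\leq b$, and a path of at most $2k+1$ small discs whose first disc touches $A$ and whose last disc touches $B$.
The center of each disc of this path is within distance $4n$ of both $A$ and $B$.

\medskip\noindent
{\bf The channel.}
Put the centers of $A$ and $B$ at $(0,-a)$ and $(0,g+b)$, where $0\leq g\leq 8n$, and set $\xi:=\sqrt{na}\geq100n$.
A center $(x,y)$ on the path satisfies $|y|\leq4n$ and $x^2\leq(a+4n)^2-(a-4n)^2$, that is, $|x|\leq4\xi$.
Over the interval $|x|\leq8\xi$, the upper arc of $A$ lies in $-64n\leq y\leq0$ and the lower arc of $B$ lies in $0\leq y\leq72n$.

We claim that no large disc other than $A$ and $B$ meets the box
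$$
\Omega:=[-7\xi,7\xi]\times[-100n,100n].
$$
Such a disc would indeed contain a disc of radius $100n$ which meets $\Omega$.
The center of the latter would satisfy $|x|\leq8\xi$ and $|y|\leq200n$.
Its vertical diameter, of length $200n$, would then lie between the two arcs, which are at most $136n$ apart.
This proves the claim.

If $A$ and $B$ are tangent, the path stays on one side of the line $x=0$, and we may assume that this is the right side.
Start from the first disc of the path and follow the corona of $A$ to the right.
We do not meet $B$, which can touch $A$ only at the origin.
Each disc touches the previous one, so the claim shows that these discs are all small, at least until their contact points with $A$ have passed the abscissa $6\xi$.
The same holds along $B$, starting from the last disc of the path.

\medskip\noindent
{\bf Cross sections.}
Choose $J:=\lfloor\xi/(5n)\rfloor$ vertical lines with abscissas in $[5\xi,6\xi]$, more than $4n$ apart, which avoid all the centers and contact points of the packing.
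Let $\sigma_1,\ldots,\sigma_J$ be their segments between $A$ and $B$, from left to right.
Apart from $A$ and $B$, the discs which meet these segments are small.

Assume that a bad disc $E$ meets $\sigma_j$.
The discs of $\mathcal{D}_k(E)$ lie in $\Omega$, so the large discs they touch are $A$ and $B$.
This gives a path of length at most $2k+2\leq2n$ from $A$ to $B$, whose second disc is centered within distance $2n$ of $\sigma_j$.
Different indices $j$ give different second discs.
By Lemma~\ref{lem:paths}, at least $J-L$ segments thus meet no bad disc.
We keep only these segments.

\medskip\noindent
{\bf Rotations of small height.}
Let $\alpha_j$ be the unit vector from the center of $A$ towards the last contact point on its upper arc before $\sigma_j$.
Define $\beta_j$ in the same way on the lower arc of $B$, and set $\gamma_j:=\alpha_j/\beta_j$.
As $j$ increases, $\alpha_j$ turns strictly clockwise and $\beta_j$ turns counterclockwise, each by less than $\pi/2$ in total.
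The $\gamma_j$ are therefore distinct.
Their quotients belong to the group generated by the $z_\tau$ of the corners at $A$ or $B$ between two small discs.
This group has at most $2k^2$ generators.

The segment $\sigma_j$ starts in a face made of $A$ and two small discs, which has an edge along $\alpha_j$.
It ends in a face made of $B$ and two small discs, which has an edge along $\beta_j$.
These two faces are different, so $\sigma_j$ crosses an edge of each face it meets.
The crossing point lies outside $A$ and $B$, in one of the two discs joined by this edge.
Each face met by $\sigma_j$ thus has as a vertex a good disc which meets $\sigma_j$.

By comparing areas, $O(nG^2)$ small discs meet $\sigma_j$.
Hence $\sigma_j$ meets $O(nG^3)$ faces.
Following them from $A$ to $B$ expresses $\pm\gamma_j$ as a product of at most one factor $z_\tau^{\pm1}$ per face.
Lemma~\ref{lem:good} then gives $h(\gamma_j)\leq G^{O(1)}$.

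If $J>L$, divide all the remaining $\gamma_j$ by one of them and apply Lemma~\ref{lem:lattice}.
This gives $J-L\leq G^{O(k^2)}$, which also holds trivially if $J\leq L$.
Since $L\leq G$ and $\sqrt M\leq\xi\leq5n(J+1)$, the lemma follows.
\end{proof}

We can now prove the second statement of Theorem~\ref{th:main}.
By Proposition~\ref{prop:gap},
$$
G_{k+1}=G_k\cdot\frac{7r_k}{r_1}\cdot\frac{r_{k+1}}{r_k}\leq G_k^{C_0k^2}
$$
for an absolute constant $C_0$.
Since $G_1=7D$, we get
$$
\log G_n\leq C_0^{n-1}(n-1)!^2\log(7D).
$$
Both $r_n/r_1$ and the number of neighbors of any disc are at most $G_n$.
As $\log D$ is bounded by a polynomial in $n$, this gives the bound on $r_1$, and (\ref{eq:count}) gives the bound on $|\Pi_n|$.

\appendix
\section{Compact packings of large degree}
\label{sec:examples}

As in \cite{BDEG14}, a regular corona is what forces a large degree.
We have to fit a long one into a packing of the plane with few sizes.

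\begin{proposition}
For every $n\geq2$, some tuple of $\Pi_n$ generates a field of degree at least $2^{\lfloor n/2\rfloor-1}$.
\end{proposition}

\begin{proof}
Call {\em $q$-ring} a cycle of $q$ equal discs centered at the vertices of a regular $q$-gon, each tangent to the next.
Removing one disc from the hexagonal packing by unit discs leaves an empty $6$-ring.

Inside an empty $q$-ring, put a very small concentric $2q$-ring.
Orient it so that the directions of its centers differ by $\pm\pi/(2q)$ from those of the outer centers.
Dilate it until it first touches the outer ring.
By symmetry, each outer disc then touches two consecutive inner discs.
The region between the rings has $q$ triangular holes and $q$ congruent quadrilateral holes.

Let $a$ and $b$ be the radii of the outer and inner discs.
A quadrilateral hole is symmetric, and in suitable coordinates its discs are centered at $(\pm a,0)$ and $(\pm b,2\sqrt{ab})$.
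There is a unique $s>0$ such that
$$
\sqrt{s^2+2as}+\sqrt{s^2+2bs}=2\sqrt{ab}.
$$
The disc of radius $s$ centered at $(0,\sqrt{s^2+2as})$ touches all four discs, and it splits the hole into triangular ones.
We have thus passed from an empty $q$-ring to an empty $2q$-ring with at most two new sizes.

Do this $j:=\lfloor n/2\rfloor-1$ times, and fill the last ring with a central disc.
We get a compact packing with at most $2j+2\leq n$ sizes, in which a disc of some radius $R$ is surrounded by $q=6\cdot2^j$ discs of the same radius $r$.
Since $\sin(\pi/q)=r/(r+R)$, the field generated by the radii contains $\cos(2\pi/q)$, which has degree $\varphi(q)/2=2^j$.

If there are fewer than $n$ sizes, inscribe a disc in a hole next to a smallest disc.
The new disc is smaller than all the others, and the packing is still compact.
Repeat until there are exactly $n$ sizes.
\end{proof}

\begin{thebibliography}{BDEG14}

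\bibitem[AV09]{AV09}
F.~Amoroso and E.~Viada.
\newblock Small points on subvarieties of a torus.
\newblock {\em Duke Mathematical Journal}, 150:407--442, 2009.

\bibitem[BDEG14]{BDEG14}
M.~J. Bannister, W.~E. Devanny, D.~Eppstein, and M.~T. Goodrich.
\newblock The {G}alois complexity of graph drawing: why numerical solutions are ubiquitous for force-directed, spectral, and circle packing drawings.
\newblock arXiv:1408.1422, 2014.

\bibitem[Dob79]{Dob79}
E.~Dobrowolski.
\newblock On a question of {L}ehmer and the number of irreducible factors of a polynomial.
\newblock {\em Acta Arithmetica}, 34:391--401, 1979.

\bibitem[ESS02]{ESS02}
J.-H. Evertse, H.~P. Schlickewei, and W.~M. Schmidt.
\newblock Linear equations in variables which lie in a multiplicative group.
\newblock {\em Annals of Mathematics}, 155:807--836, 2002.

\bibitem[FHS21]{FHS21}
Th. Fernique, A.~Hashemi, and O.~Sizova.
\newblock Compact packings of the plane with three sizes of discs.
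\newblock {\em Discrete and Computational Geometry}, 66:613--635, 2021.
\newblock arXiv:1810.02231.

\bibitem[FT64]{FT64}
L.~Fejes~T{\'o}th.
\newblock {\em Regular figures}.
\newblock Macmillan, 1964.

\bibitem[Ken06]{Ken06}
T.~Kennedy.
\newblock Compact packings of the plane with two sizes of discs.
\newblock {\em Discrete and Computational Geometry}, 35:255--267, 2006.

\bibitem[KM23]{KM23}
E.~Kikianty and M.~Messerschmidt.
\newblock On compact packings of {E}uclidean space with spheres of finitely many sizes.
\newblock arXiv:2305.00758, 2023.

\bibitem[LMS13]{LMS13}
L.~Louder, A.~M. Mishchenko, and J.~Souto.
\newblock Three techniques for obtaining algebraic circle packings.
\newblock arXiv:1304.1488, 2013.

\bibitem[Mas88]{Mas88}
D.~W. Masser.
\newblock Linear relations on algebraic groups.
\newblock In {\em New Advances in Transcendence Theory}, pages 248--262. Cambridge University Press, 1988.

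\bibitem[Mes20]{Mes20}
M.~Messerschmidt.
\newblock On compact packings of the plane with circles of three radii.
\newblock {\em Computational Geometry}, 86:101564, 2020.

\bibitem[Mes21]{Mes21}
M.~Messerschmidt.
\newblock The number of configurations of radii that can occur in compact packings of the plane with discs of $n$ sizes is finite.
\newblock arXiv:2110.15831, 2021.

\bibitem[MS16]{MS16}
C.~Mart{\'\i}nez and M.~Sombra.
\newblock An arithmetic {B}ern\v{s}tein--{K}u\v{s}nirenko inequality.
\newblock arXiv:1609.00509, 2016.

\end{thebibliography}

\end{document}
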